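# Betti numbers are testable: a proof without eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elek proved that the real Betti numbers of bounded-degree simplicial complexes can be estimated from a constant-size random sample. The known proofs study the small eigenvalues of a Laplacian. We give a short proof that uses only "volume = base × height" and the pigeonhole principle. The tester is explicit. The argument also shows that, in any given order, one can decide locally for almost every simplex whether it creates a cycle.

## 1. Introduction

Throughout, $K$ is a finite simplicial complex with $n\ge1$ vertices, each lying in at most $d$ edges, where $d\ge2$. Its $p$-th Betti number with real coefficients is $b_p$. The ball $B_R(v)$ is the subcomplex induced on the vertices at distance at most $R$ from $v$ in the 1-skeleton, rooted at $v$.

We prove the main theorem of Elek [1], with explicit constants.

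**Theorem 1.** Let $p\ge0$ and $0<\varepsilon<1$, and take integers
$$R\ge (d+2)^{6\cdot 2^d/\varepsilon},\qquad s>4^{d+1}/\varepsilon^{3}.$$
There is an explicit function $g$ on isomorphism classes of rooted $R$-balls with the following property. For every $K$, if $v_1,\dots,v_s$ are independent uniformly random vertices, then
$$\Pr\left(\left|\frac1s\sum_{i=1}^s g\big(B_R(v_i)\big)-\frac{b_p}{n}\right|>\varepsilon\right)<\varepsilon .$$

The tester's guess for $b_p$ is $n$ times the sample mean.

### Previous proofs

Elek's proof adapts Lück's approximation theorem [2]. It uses local limits of complexes, weak convergence of spectral measures and compactness. Abért, Thom and Virág [3] and Schrödl [4] prove related continuity theorems by the spectral method. Kionke [5, §1], following Sauer, gives a streamlined account of that method.

The simplest earlier route I know is the quantitative form of Lück's argument, as in Löh and Uschold [6, Proposition 6.6]. It is written for group rings, but it transfers to finite complexes and then needs no limits. Before sampling, it has five steps.

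1. Identify $b_p$ with the multiplicity of the eigenvalue $0$ of the Laplacian $\Delta$.
2. Diagonalize $\Delta$ and bound its norm by a constant $D$.
3. Show that the product of the nonzero eigenvalues is a positive integer.
4. Deduce that only $O(n/\log(1/\lambda))$ eigenvalues lie in $(0,\lambda)$.
5. Split the spectrum at $\lambda$, and choose $\lambda$ and $m$ so that the locally computable trace of $(I-\Delta/D)^m$ approximates $b_p$.

### What is new

We replace this argument by one inequality, Proposition 2. It attaches to each $p$-simplex $\sigma$ a locally defined number $\ell_\sigma$ such that
$$\prod_\sigma \ell_\sigma = R^{\operatorname{rank}\partial_p}\quad\text{up to a constant factor per simplex.}$$
After taking logarithms to base $R$, such factors are negligible. Two crude estimates therefore suffice, and the radius $R$ is their only parameter. The proof uses no Hodge theory, spectral theorem, count of small eigenvalues, polynomial approximation or limit.

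Sections 2 and 3 contain the entire proof of Theorem 1. Section 4 draws a further conclusion, which to my knowledge is also new: the numbers $\ell_\sigma$ locate the cycle-creating simplices as well as count them.

The radius $\exp(O_d(1/\varepsilon))$ has the same form as in the quantitative spectral argument. As in [1], nothing is claimed for coefficients in a finite field.

### Credit for the ingredients

The idea that the integrality of a determinant controls Betti numbers is Lück's [2], and we keep it. A regularized log-determinant is a familiar surrogate for rank [7]. Products of local least-squares errors are used to approximate determinants in statistics and numerical analysis [8, 9]. Austin [10] computes determinants by orthogonalizing in a random order. Cutting at the cheapest of many radii is a standard device, as in [11]. No result from these papers is assumed below.

## 2. Rank from a product of local terms

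Simplices are nonempty. By the degree bound, a simplex has at most $d+1$ facets and is a facet of at most $d$ simplices. A vertex lies in at most $2^d$ simplices.

Let $K_p$ be the set of $p$-simplices, oriented arbitrarily, and let $f_p=|K_p|$. Real chains $x=\sum x_\tau\tau$ carry the norm $\|x\|^2=\sum x_\tau^2$. Let $r_p$ be the rank of the boundary map $\partial$ on $p$-chains, with $\partial=0$ when $p=0$.

Fix an integer $R\ge2$ and a linear order on $K_p$. A chain **ends at** $\sigma$ if it equals $\sigma$ plus a linear combination of earlier $p$-simplices.

Call two $p$-simplices adjacent if they share a vertex, and measure distances in $K_p$ in the resulting graph. A $p$-simplex is **near** $\sigma$ if its distance from $\sigma$ is less than $R$. Define
$$\ell_\sigma=\min\Big\{\|x\|^2+R\,\|\partial x\|^2:\ x\text{ ends at }\sigma\text{ and uses only simplices near }\sigma\Big\}.$$
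Thus $\ell_\sigma$ measures how hard it is to complete $\sigma$ to an approximate cycle using earlier simplices near it. Every admissible chain has $x_\sigma=1$, and $x=\sigma$ is admissible, so
$$1\le \ell_\sigma\le (d+2)R. \tag{1}$$

**Proposition 2.** For every $p\ge0$ and every order on $K_p$,
$$R^{\,r_p}\ \le\ \prod_{\sigma\in K_p}\ell_\sigma\ \le\ (d+2)^{3f_p}\,R^{\,r_p}.$$

We use "volume = base × height" in its Gram–Schmidt form. For vectors $u_1,\dots,u_N$ in a Euclidean space,
$$\det\big(\langle u_i,u_j\rangle\big)_{i,j}=\prod_{i=1}^N \operatorname{dist}\big(u_i,\operatorname{span}(u_1,\dots,u_{i-1})\big)^2. \tag{2}$$
In particular, this determinant is positive if the vectors are independent, and zero otherwise.

*Proof of Proposition 2.*

**Step 1: drop the word "near".** For $t>0$, let $h_\sigma(t)$ be the minimum of $\|x\|^2+t\|\partial x\|^2$ over all chains ending at $\sigma$. This is the squared distance from $u_\sigma=(\sigma,\sqrt t\,\partial\sigma)$ to the span of the earlier $u_\tau$.

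Let $G$ be the integer matrix $(\langle\partial\sigma,\partial\tau\rangle)_{\sigma,\tau\in K_p}$, and let $G_J$ be its principal submatrix on $J\subseteq K_p$. By (2) and multilinearity of the determinant,
$$P(t):=\prod_\sigma h_\sigma(t)=\det(I+tG)=\sum_{J\subseteq K_p}t^{|J|}\det G_J .$$
Here $\det G_J$ is a positive integer if the boundaries of the simplices in $J$ are independent, and zero otherwise. So $P$ is a polynomial of degree $r_p$ with nonnegative integer coefficients. Taking $x=\sigma$ gives $h_\sigma(1)\le d+2$. Hence
$$R^{\,r_p}\le P(R)\le P(1)\,R^{\,r_p}\le (d+2)^{f_p}R^{\,r_p}.$$
Clearly $h_\sigma(R)\le\ell_\sigma$. It remains to show that $\ell_\sigma\le(d+2)^2h_\sigma(R)$.

**Step 2: cut at the cheapest radius.** Let $x$ attain $h_\sigma(R)$. For $k=0,\dots,R-1$, let $x^{(k)}$ be the part of $x$ on simplices at distance at most $k$ from $\sigma$. Each $x^{(k)}$ is admissible for $\ell_\sigma$.

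Fix a $(p-1)$-simplex $\rho$. The $p$-simplices containing $\rho$ are pairwise adjacent. So for every $k$, with at most one exception, they are all kept or all discarded, and then $(\partial x^{(k)})_\rho$ equals $(\partial x)_\rho$ or $0$. For the exceptional $k$, Cauchy–Schwarz gives $(\partial x^{(k)})_\rho^2\le d\sum_{\tau\supset\rho}x_\tau^2$. Summing over $k$ and $\rho$,
$$\sum_{k=0}^{R-1}\|\partial x^{(k)}\|^2\le R\,\|\partial x\|^2+d(d+1)\|x\|^2 .$$
Choose $k$ giving the smallest of the $R$ terms on the left. Then
$$\ell_\sigma\le\|x^{(k)}\|^2+R\,\|\partial x^{(k)}\|^2\le h_\sigma(R)+d(d+1)\|x\|^2\le(d+2)^2h_\sigma(R).\qquad\blacksquare$$

## 3. The tester

*Proof of Theorem 1.* For a simplex $\sigma\in K_j$, let $w(\sigma)$ be the average of $\log_R\ell_\sigma$ over all orders on $K_j$. By (1), $0\le w(\sigma)\le2$. Take logarithms in Proposition 2 and average over the orders. By the choice of $R$,
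$$0\le\sum_{\sigma\in K_j}w(\sigma)-r_j\le 3f_j\log_R(d+2)\le\frac{\varepsilon f_j}{2^{d+1}}. \tag{3}$$

The number $\ell_\sigma$ depends only on the simplices near $\sigma$ and their relative order. It does not depend on orientations, which only change signs of coordinates. If $v\in\sigma$, all simplices near $\sigma$ lie in $B_R(v)$, and $w(\sigma)$ can be computed by averaging over the orders of these simplices alone. Therefore
$$g\big(B_R(v)\big):=\sum_{\sigma\in K_p,\ \sigma\ni v}\frac{1-w(\sigma)}{p+1}\ -\sum_{\sigma\in K_{p+1},\ \sigma\ni v}\frac{w(\sigma)}{p+2}$$
depends only on the isomorphism class of the rooted ball. It has at most $2^d$ terms, each of absolute value at most $1$, so $|g|\le2^d$.

Since a $j$-simplex has $j+1$ vertices,
$$\sum_v g\big(B_R(v)\big)=f_p-\sum_{\sigma\in K_p}w(\sigma)-\sum_{\sigma\in K_{p+1}}w(\sigma).$$
By rank–nullity, $b_p=f_p-r_p-r_{p+1}$. Since $f_p+f_{p+1}\le2^dn$, inequality (3) shows that the mean of $g(B_R(v))$ over all vertices is within $\varepsilon/2$ of $b_p/n$.

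By Chebyshev's inequality, the sample mean differs from this mean by more than $\varepsilon/2$ with probability at most $4^{d+1}/(s\varepsilon^2)<\varepsilon$. $\blacksquare$

**Running time.** Evaluating $g$ takes a bounded number of rational least-squares problems of bounded size, and their logarithms. Applying the theorem with $\varepsilon/2$ leaves room to round the logarithms. So the time needed to estimate $b_p/n$ depends only on $d$ and $\varepsilon$. Multiplying $s$ by $d+1$ handles all the Betti numbers $b_0,\dots,b_d$ simultaneously.

**Convergent sequences.** The proof shows that $b_p/n$ is, uniformly in $K$, within $\varepsilon/2$ of a fixed linear function of the frequencies of $R$-balls. Hence $b_p/n$ converges along every sequence of complexes whose ball frequencies converge. This recovers the convergence statement [1, Lemma 6.1], from which Elek deduces his theorem.

## 4. Locating the simplices that create cycles

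This section is not needed for Theorem 1.

Insert the $p$-simplices one at a time in a given order, as in the incremental algorithm of Delfinado and Edelsbrunner [12]. A simplex $\sigma$ *creates a cycle* if some cycle ends at $\sigma$. Let $S$ be the set of $p$-simplices that do not create a cycle. Their boundaries form the greedy basis of the image of $\partial$, so $|S|=r_p$. For $p=1$, the set $S$ is Kruskal's spanning forest.

Membership in $S$ can depend on arbitrarily distant simplices. Nevertheless, a deterministic local rule decides it for all but a small fraction of them.

**Theorem 3.** For every order on $K_p$ and every integer $R\ge2$, the set $S'=\{\sigma\in K_p:\ell_\sigma\ge\sqrt R\}$ satisfies
$$|S\,\triangle\, S'|\le\frac{8\log(d+2)}{\log R}\,f_p .$$

*Proof.* Put $a_\sigma=\log_R\ell_\sigma$ and $\gamma=\log_R(d+2)$. By (1) and Proposition 2,
$$0\le a_\sigma\le1+\gamma,\qquad \sum_{\sigma\in K_p}a_\sigma\le r_p+3\gamma f_p .$$

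The boundaries of the simplices before $\sigma$ span the same space as the boundaries of the members of $S$ before $\sigma$. Hence
$$\ell_\sigma\ge R\cdot\operatorname{dist}\big(\partial\sigma,\ \operatorname{span}\{\partial\tau:\tau\in S,\ \tau<\sigma\}\big)^2 .$$
By (2), $\prod_{\sigma\in S}\ell_\sigma\ge R^{\,r_p}\det G_S\ge R^{\,r_p}$, so $\sum_{\sigma\in S}a_\sigma\ge r_p$. It follows that
$$\sum_{\sigma\notin S}a_\sigma\le3\gamma f_p,\qquad \sum_{\sigma\in S}(1+\gamma-a_\sigma)\le\gamma f_p .$$
All terms in these two sums are nonnegative, and each $\sigma\in S\triangle S'$ contributes at least $1/2$ to one of them. Thus $|S\triangle S'|\le8\gamma f_p$. $\blacksquare$
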